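\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\title{Communication discrepancy of halfplanes and polynomial ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the communication discrepancy of the sign matrix that records which of $n$ points lie in which of $n$ geometric ranges. We prove that for halfplanes, the smallest possible discrepancy is $\Theta(n^{-1/4})$. This closes the gap between the bounds $\Omega(n^{-1/4}/\log n)$ and $O(n^{-1/6}\log^{3/2}n)$ of Ahmed, Cheung, Hatami and Sareen. More generally, for ranges in $\R^d$ given by a polynomial inequality of degree $\lfloor d/2\rfloor$, the answer is $\Theta(n^{-\frac12+\frac1{2d}})$. This includes halfspaces in $\R^3$, and yields matrices of constant sign-rank with discrepancy $O(n^{-1/2+\eps})$.

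As a further application, we show that in every fixed dimension $d\geq 2$, the worst-case randomized communication complexity of $n$ points and $n$ halfspaces is $(1-\frac1d)\log_2 n+O(\log\log n)$.
\end{abstract}

\section{Introduction}

Discrepancy is one of the basic tools for proving lower bounds in communication complexity. It was already studied by Babai, Frankl and Simon \cite{BFS}, and it was later shown to characterize both weakly unbounded-error communication \cite{Klauck} and the margins of linear classifiers \cite{LSlearning}. For background, see the book \cite{KN} and the survey \cite{HH}.

A \emph{sign matrix} is a matrix with entries in $\{-1,1\}$. The \emph{communication discrepancy} of a sign matrix $S$, or \emph{discrepancy} for short, is
$$\disc(S)=\min_{\mu}\max_{I,J}\left|\sum_{i\in I}\sum_{j\in J}\mu(i,j)S(i,j)\right|,$$
where $\mu$ is a probability distribution on the entries, $I$ is a set of rows, and $J$ is a set of columns. Matrices of small discrepancy are hard for randomized and quantum protocols. Every $n\times n$ sign matrix has discrepancy $\Omega(n^{-1/2})$, and Hadamard matrices attain this bound.

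A classical question asks how small the discrepancy can be if $S$ comes from low-dimensional geometry. The \emph{sign-rank} of $S$ is the smallest rank of a real matrix $M$ such that $S(i,j)M(i,j)>0$ for all $i,j$. It characterizes unbounded-error communication \cite{PS}. Buhrman, Vereshchagin and de Wolf \cite{BVW} and Sherstov \cite{Sherstov} showed that small sign-rank does not force large discrepancy, using matrices whose dimension parameter grows with $n$. Hatami, Hosseini and Lovett \cite{HHL} then proved that sign-rank $3$ already allows discrepancy $n^{-\Omega(1)}$, whereas sign-rank $2$ forces discrepancy $(\log n)^{-O(1)}$.

The work closest to ours is that of Ahmed, Cheung, Hatami and Sareen \cite{ACHS}. Given points and subsets (called \emph{ranges}) of $\R^d$, their \emph{membership matrix} has a row for each range and a column for each point. An entry is $1$ if the point lies in the range, and $-1$ otherwise. It is proved in \cite{ACHS} that the smallest discrepancy of the membership matrix of $n$ points and $n$ halfplanes lies between
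$$\Omega\left(\frac{n^{-1/4}}{\log n}\right)\quad\text{and}\quad O\left(n^{-1/6}\log^{3/2}n\right).$$
We close this gap as part of the following more general problem. A \emph{range of degree $k$} is a set of the form $\{z\in\R^d:P(z)\geq 0\}$, where $P$ is a real polynomial of degree at most $k$.

\begin{problem}\label{problem:main}
Let $\delta_{d,k}(n)$ be the smallest discrepancy of the membership matrix of $n$ points and $n$ ranges of degree $k$ in $\R^d$. Determine the order of magnitude of $\delta_{d,k}(n)$, and in particular of $\delta_{2,1}(n)$.
\end{problem}

The red-blue discrepancy of halfspaces is known to be $\Theta(n^{\frac12-\frac1{2d}})$ \cite{Alexander,MatHalf}, and by \cite{MNT} this determines the largest $\gamma_2$-norm of a membership matrix of halfspaces up to logarithmic factors. However, this does not answer Problem~\ref{problem:main}, because a large $\gamma_2$-norm does not force small communication discrepancy. Indeed, extending a construction of Goh and Hatami, Adibelli and Tomon \cite{AT} found matrices with $\gamma_2$-norm $n^{1/2-\eps}$ and constant randomized communication cost, and hence constant discrepancy.

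Throughout, logarithms are in base $2$. Implied constants may depend on the dimension, the degree and the other fixed parameters, but never on the size of the matrix.

\subsection{Discrepancy}

Our first result determines the answer for halfplanes up to a constant factor.

\begin{theorem}\label{thm:plane}
The smallest discrepancy of the membership matrix of $n$ points and $n$ halfplanes is $\Theta(n^{-1/4})$.
\end{theorem}

By a theorem of Linial and Shraibman \cite{LSlearning}, the discrepancy of a sign matrix is within a constant factor of its \emph{margin}. This is the largest $\gamma$ for which there are unit vectors $u_i,v_j$, in any dimension, with $S(i,j)\langle u_i,v_j\rangle\geq\gamma$ for all $i,j$. Hence, $n$ points and $n$ halfplanes can always be represented with margin $\Omega(n^{-1/4})$, and for some configurations no feature map does better.

Theorem~\ref{thm:plane} is the case $d=2$, $k=1$ of our main theorem.

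\begin{theorem}\label{thm:main}
Let $d\geq 2$ and $k\geq 1$. Then $\delta_{d,k}(n)=\Omega(n^{-\frac12+\frac1{2d}})$. If $k\geq\lfloor d/2\rfloor$, then
$$\delta_{d,k}(n)=\Theta\left(n^{-\frac12+\frac1{2d}}\right).$$
In particular, the smallest discrepancy of $n$ points and $n$ halfspaces in $\R^3$ is $\Theta(n^{-1/3})$.
\end{theorem}

The upper bound is proved in Section~\ref{sect:upper} by an explicit construction, and the lower bound is proved in Section~\ref{sect:lower}. As a consequence, bounded sign-rank is compatible with discrepancy almost as small as that of a Hadamard matrix.

\begin{corollary}\label{cor:signrank}
Let $\sigma_s(n)$ be the smallest discrepancy of an $n\times n$ sign matrix of sign-rank at most $s$. Then
$$\sigma_3(n)=\Theta(n^{-1/4}),\qquad \sigma_4(n)=\Theta(n^{-1/3}),\qquad\text{and}\qquad \sigma_s(n)=O\left(n^{-\frac12+\frac{3}{2\log s}}\right)\text{ for every fixed }s\geq 8.$$
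\end{corollary}

We do not determine $\delta_{d,k}(n)$ for $k<\lfloor d/2\rfloor$. For halfspaces in dimension $d\geq 4$, our results only place it between $\Omega(n^{-\frac12+\frac1{2d}})$ and $O(n^{-1/3})$. We explain the obstacle at the end of Section~\ref{sect:upper}.

\begin{problem}
Determine the order of magnitude of $\delta_{d,1}(n)$ for $d\geq 4$.
\end{problem}

\subsection{Communication complexity}

For bounded-error measures, our method handles halfspaces in every dimension. Let $R(S)$ be the public-coin randomized communication complexity of $S$ with error $1/3$. Let $Q^*(S)$ be its quantum communication complexity with the same error and with prior entanglement. The results of \cite{ACHS} show that the worst-case value of $R$ for halfspaces has order $\log n$. We find the leading constant.

\begin{theorem}\label{thm:cc}
Let $d\geq 2$, and let $R_d(n)$ and $Q^*_d(n)$ be the maxima of $R(S)$ and $Q^*(S)$ over all membership matrices $S$ of $n$ points and $n$ halfspaces in $\R^d$. Then
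\begin{align*}
\left(1-\frac1d\right)\log n-O(1)&\leq R_d(n)\leq\left(1-\frac1d\right)\log n+O(\log\log n),\\
\left(\frac12-\frac1{2d}\right)\log n-O(1)&\leq Q^*_d(n)\leq\left(\frac12-\frac1{2d}\right)\log n+O(\log\log n).
\end{align*}
\end{theorem}

The proof is given in Section~\ref{sect:cc}. It also shows that the largest approximate $\gamma_2$-norm of such a matrix is $\Theta(n^{\frac12-\frac1{2d}})$.

\section{Preliminaries}

In this section, we fix our notation and collect the facts about matrix norms that we need. For a matrix $A$, we write $\|A\|_1$ for the sum of the absolute values of its entries. We write $\|A\|_{\op}$, $\|A\|_F$ and $\|A\|_{\tr}$ for its operator, Frobenius and trace norms. For real matrices, $\langle A,M\rangle=\sum_{i,j}A(i,j)M(i,j)$. Finally, $e(x)=e^{2\pi ix}$, and the Fourier transform of $f:\R\to\R$ is $\hat f(\theta)=\int f(t)e(-\theta t)\,dt$.

\subsection{Factorization norms}

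The \emph{$\gamma_2$-norm} of a real matrix $M$ is the smallest $\gamma$ such that $M(i,j)=\langle u_i,v_j\rangle$ for some vectors of length at most $\sqrt\gamma$. For a sign matrix $S$ and $\alpha\geq 1$, the \emph{approximate $\gamma_2$-norm} is
$$\gamma_2^{\alpha}(S)=\min\{\gamma_2(M):1\leq S(i,j)M(i,j)\leq\alpha\text{ for all }i,j\}.$$
We use the following standard facts.

\begin{enumerate}
\item \textbf{(norm)} $\gamma_2$ is a norm, it is invariant under transposition, and the all-ones matrix has $\gamma_2$-norm $1$.
\item \textbf{(dual formula \cite{LSS})} We have $\gamma_2(M)=\max\|D_uMD_v\|_{\tr}$, where the maximum is over unit vectors $u,v$, and $D_u,D_v$ are the corresponding diagonal matrices. In particular, $\|M\|_{\tr}\leq\sqrt{N_1N_2}\,\gamma_2(M)$ if $M$ has size $N_1\times N_2$.
\item \textbf{(trace norm)} We have $|\langle A,M\rangle|\leq\|A\|_{\op}\|M\|_{\tr}$ and $\|M\|_{\tr}\leq\sqrt{\rank(M)}\,\|M\|_F$.
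\item \textbf{(discrepancy \cite{LSlearning})} Every sign matrix satisfies $\disc(S)\geq 1/(8\gamma_2(S))$.
\item \textbf{(quantum protocols \cite{LSfact})} Every sign matrix satisfies $Q^*(S)\geq\log\gamma_2^3(S)-O(1)$.
\item \textbf{(monotonicity)} Adding rows or columns to $S$ does not increase $\disc(S)$, and does not decrease $\gamma_2^\alpha(S)$, $R(S)$ or $Q^*(S)$. Thus, it is enough to construct examples with \emph{at most} $n$ points and ranges.
\end{enumerate}

\subsection{Test matrices}

For a non-zero real $N_1\times N_2$ matrix $A$, let
$$\rho(A)=\frac{\|A\|_1}{\sqrt{N_1N_2}\,\|A\|_{\op}}.$$
We call $A$ an \emph{$\eta$-test} for a sign matrix $S$ of the same size if the entries with $A(i,j)S(i,j)<0$ contribute at most $\eta\|A\|_1$ to $\|A\|_1$. The next lemma is a form of the generalized discrepancy method; see \cite{Klauck,LSfact}. We include the short proof.

\begin{lemma}\label{lemma:test}
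Let $A$ be an $\eta$-test for $S$.
\begin{enumerate}
\item[(i)] If $\eta=0$, then $\disc(S)\leq 1/\rho(A)$.
\item[(ii)] If $\eta\leq 1/(2\alpha+2)$, then $\gamma_2^\alpha(S)\geq\rho(A)/2$.
\item[(iii)] If $\eta\leq 1/8$, then $R(S)\geq 2\log(\rho(A)/6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the entries of $A$ over a rectangle $I\times J$ has absolute value at most $\|A\|_{\op}\sqrt{|I||J|}$. This gives (i), by taking $\mu(i,j)=|A(i,j)|/\|A\|_1$.

If $1\leq S(i,j)M(i,j)\leq\alpha$ for all $i,j$, and $\eta\leq 1/(2\alpha+2)$, then
\begin{equation}\label{equ:corr}
\langle A,M\rangle\geq(1-\eta-\alpha\eta)\|A\|_1\geq\tfrac12\|A\|_1.
\end{equation}
As $\langle A,M\rangle\leq\|A\|_{\op}\sqrt{N_1N_2}\,\gamma_2(M)$, we get (ii).

For (iii), consider a randomized protocol of cost $C$, and let $M$ be three times the matrix of its expected outputs. Then (\ref{equ:corr}) applies with $\alpha=3$. Hence, for some choice of the random bits, the matrix $\Pi$ of outputs satisfies $\langle A,\Pi\rangle\geq\|A\|_1/6$. The entries of $\Pi$ can be partitioned into at most $2^C$ rectangles $I_l\times J_l$, on each of which $\Pi$ is constant. By the Cauchy--Schwarz inequality,
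$$\langle A,\Pi\rangle\leq\|A\|_{\op}\sum_l\sqrt{|I_l||J_l|}\leq 2^{C/2}\|A\|_{\op}\sqrt{N_1N_2}.$$
Therefore, $2^{C/2}\geq\rho(A)/6$.
\end{proof}

\section{Upper bounds}\label{sect:upper}

In this section, we construct a family of test matrices and prove the upper bound in Theorem~\ref{thm:main}.

Let us first describe the construction in the plane. The example in \cite{ACHS} consists of the points $(x,y)\in[m]\times[m^2]$ and the lines $y=ax+b$ with $(a,b)\in[m]\times[m^2]$, so it has size $m^3$. Up to translations and constant factors in the side lengths, we keep only those points and lines for which $y$ and $b$ are divisible by $m$. The size drops to $O(m^2)$, and we show that the discrepancy is still $O(m^{-1/2})$.

Two ingredients of the proof have appeared before. First, a Fourier transform in the last coordinate reduces a point-hyperplane matrix on a grid to tensor powers of a matrix of exponentials. Adibelli and Tomon \cite{AT} used this reduction to bound the trace norm of incidence matrices. Second, we cancel low frequencies by taking finite differences across parallel hyperplanes, as in the lower bounds for red-blue discrepancy \cite{Alexander,CMS}. On our sparse grid, each Fourier block mixes infinitely many frequencies. We control them by using a smooth test function and the large sieve.

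\subsection{Test matrices on a grid}\label{sect:grid}

Fix $d\geq 2$, and let $r=d-1$ and $w=2d$. Let $\varphi$ be the convolution of $w$ copies of the indicator function of $[-\frac12,\frac12]$. Then $\varphi$ is continuous and non-negative, it vanishes outside $(-w/2,w/2)$, and
\begin{equation}\label{equ:spline}
\hat\varphi(\theta)=\left(\frac{\sin\pi\theta}{\pi\theta}\right)^{w},\qquad\qquad\sum_{y\in\Z}\varphi(y-\tau)=1\quad\text{for every }\tau\in\R.
\end{equation}
The second identity holds because $\varphi$ is the convolution of a probability density with the indicator function of a unit interval.

Let $c=(c_u)_{u\in\Z}$ be a non-zero real sequence of finite support. We say that $c$ has \emph{order $k$} if $\sum_uc_up(u)=0$ for every polynomial $p$ of degree less than $k$. Define
$$\psi(t)=\sum_{u\in\Z}c_u\varphi(t-wu).$$
The term with index $u$ vanishes outside the open interval
$$I_u=\left(w(u-\tfrac12),\,w(u+\tfrac12)\right),$$
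and these intervals are pairwise disjoint. Let $W=w(1+\max\{|u|:c_u\neq0\})$.

For a positive integer $m$, let $L=\{0,\dots,m-1\}$. We define a matrix $A=A_{c,m}$ whose rows are indexed by the pairs $(a,b)\in L^r\times L$, and whose columns are indexed by the points
$$(x,y)\in L^r\times\{-W,\dots,dm+W\}\subset\R^d.$$
The entry in row $(a,b)$ and column $(x,y)$ is $\psi(t)$, where
\begin{equation}\label{equ:t}
t=y-b-\frac{\langle a,x\rangle}{m}.
\end{equation}
Note that $A$ has $m^d$ rows and $O(m^d)$ columns. Here and below, implied constants may depend on $c$.

\begin{theorem}\label{thm:grid}
If $c$ has order $\lfloor d/2\rfloor$, then $\rho(A_{c,m})=\Omega(m^{(d-1)/2})$.
\end{theorem}

The rest of this subsection proves this theorem. We start by locating the mass of $A$.

\begin{claim}\label{claim:mass}
For every $u\in\Z$, the entries of $A$ with $t\in I_u$ are non-negative multiples of $c_u$, and their absolute values add up to $|c_u|m^{2r+1}$. All other entries are $0$.
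\end{claim}

\begin{proof}
If $t\in I_u$, then $\psi(t)=c_u\varphi(t-wu)$, and $\psi$ vanishes outside the union of the intervals $I_u$. Assume that $c_u\neq 0$, and fix $a,b,x$. As $0\leq b+\langle a,x\rangle/m\leq dm$, every integer $y$ for which $t\in I_u$ lies in $\{-W,\dots,dm+W\}$. By (\ref{equ:spline}), these values of $y$ contribute exactly $|c_u|$. There are $m^{2r+1}$ choices for $(a,b,x)$.
\end{proof}

To bound the operator norm, we use the large sieve inequality in the following form.

\begin{lemma}[Montgomery and Vaughan \cite{MV}]\label{lemma:sieve}
Let $\xi_1,\dots,\xi_s$ be real numbers whose pairwise distances modulo $1$ are at least $\Delta>0$. Then the $s\times m$ matrix $(e(\xi_jv))_{j\in[s],v\in L}$ has operator norm at most $\sqrt{m+1/\Delta}$.
\end{lemma}

For $\theta\in\R$, let $E_\theta$ be the $L\times L$ matrix with entries $E_\theta(u,v)=e(-\theta uv/m)$.

\begin{claim}\label{claim:E}
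For every $\theta\neq 0$, we have $\|E_\theta\|_{\op}^2\leq 6m\cdot\max\{|\theta|,|\theta|^{-1}\}$.
\end{claim}

\begin{proof}
Consider a block of at most $m/|\theta|$ consecutive rows. The corresponding numbers $-\theta u/m$ form an arithmetic progression with gap $|\theta|/m$, and they lie in an interval of length at most $1-|\theta|/m$. Thus, their pairwise distances modulo $1$ are at least $|\theta|/m$. By Lemma~\ref{lemma:sieve}, the block has squared operator norm at most $m+m/|\theta|$.

If $|\theta|\leq 1$, then all the rows form a single block, so $\|E_\theta\|_{\op}^2\leq 2m/|\theta|$. If $1<|\theta|\leq m$, then $\lfloor m/|\theta|\rfloor\geq m/(2|\theta|)$, so the rows can be divided into at most $2|\theta|+1\leq 3|\theta|$ blocks. Each block has squared norm at most $2m$, so $\|E_\theta\|_{\op}^2\leq 6m|\theta|$. Finally, if $|\theta|>m$, then $\|E_\theta\|_{\op}^2\leq\|E_\theta\|_F^2=m^2\leq m|\theta|$.
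\end{proof}

\begin{claim}\label{claim:op}
If $c$ has order $\lfloor d/2\rfloor$, then $\|A\|_{\op}=O(m^{r/2})$.
\end{claim}

\begin{proof}
Let $k=\lfloor d/2\rfloor$, so $k\geq r/2$. We have
$$\hat\psi(\theta)=\hat\varphi(\theta)\sum_uc_ue(-wu\theta).$$
The sum on the right is bounded. As $c$ has order $k$, its derivatives of orders $0,\dots,k-1$ vanish at $\theta=0$. Together with (\ref{equ:spline}), this gives
\begin{equation}\label{equ:decay}
|\hat\psi(\theta)|=O(|\theta|^k)\quad\text{for }|\theta|\leq 1,\qquad\qquad|\hat\psi(\theta)|=O(|\theta|^{-w})\quad\text{for }|\theta|>1.
\end{equation}

Let $\tilde A$ be the infinite matrix defined in the same way as $A$, but with $b$ and $y$ running over all integers. Then $A$ is a submatrix of $\tilde A$, so it is enough to bound $\|\tilde Af\|_2/\|f\|_2$ for finitely supported $f:L^r\times\Z\to\mathbb{C}$. Let $g=\tilde Af$, which is also finitely supported. For $\xi\in(0,1)$, define $f_\xi,g_\xi\in\mathbb{C}^{L^r}$ by
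$$f_\xi(x)=\sum_{y\in\Z}f(x,y)e(-\xi y)\quad\text{and}\quad g_\xi(a)=\sum_{b\in\Z}g(a,b)e(-\xi b).$$
The substitution $z=y-b$ shows that $g_\xi=B_\xi f_\xi$, where
$$B_\xi(a,x)=\sum_{z\in\Z}\psi\left(z-\frac{\langle a,x\rangle}{m}\right)e(\xi z).$$
By Parseval's identity, $\|f\|_2^2=\int_0^1\|f_\xi\|_2^2\,d\xi$, and similarly for $g$. Hence,
$$\|A\|_{\op}\leq\sup_{0<\xi<1}\|B_\xi\|_{\op}.$$

The function $\psi$ is continuous and compactly supported, and $\hat\psi$ decays at least quadratically. We can therefore apply the Poisson summation formula, which gives
$$B_\xi(a,x)=\sum_{\theta\in\Z-\xi}\hat\psi(\theta)\,e\left(-\frac{\theta\langle a,x\rangle}{m}\right).$$
In other words, $B_\xi=\sum_{\theta\in\Z-\xi}\hat\psi(\theta)E_\theta^{\otimes r}$. The operator norm is multiplicative under tensor products, and $0\notin\Z-\xi$. So by Claim~\ref{claim:E},
$$\|B_\xi\|_{\op}\leq(6m)^{r/2}\sum_{\theta\in\Z-\xi}|\hat\psi(\theta)|\max\{|\theta|,|\theta|^{-1}\}^{r/2}.$$
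Two terms of this sum have $|\theta|<1$. By (\ref{equ:decay}), each of them is $O(|\theta|^{k-r/2})=O(1)$. The other terms add up to $O(\sum_{j\geq1}j^{r/2-w})=O(1)$, as $w-r/2>1$. Both bounds are uniform in $\xi$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
By Claim~\ref{claim:mass}, we have $\|A\|_1=\Omega(m^{2r+1})$. The matrix has $O(m^{r+1})$ rows and columns, so Claim~\ref{claim:op} gives
$$\rho(A)=\Omega\left(\frac{m^{2r+1}}{m^{r+1}\cdot m^{r/2}}\right)=\Omega(m^{r/2}).\qedhere$$
\end{proof}

\subsection{Ranges via finite differences}

The following theorem implies the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Let $d\geq 2$. There are at most $n$ points and at most $n$ ranges of degree $\lfloor d/2\rfloor$ in $\R^d$ whose membership matrix $S$ satisfies
$$\disc(S)=O\left(n^{-\frac12+\frac1{2d}}\right).$$
\end{theorem}

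\begin{proof}
We may assume that $n$ is large. Let $k=\lfloor d/2\rfloor$, let $c_u=(-1)^u\binom ku$ for $u=0,\dots,k$, and let $c_u=0$ otherwise. Up to sign, this is the $k$-th finite difference, so $c$ has order $k$. Choose $m=\Theta(n^{1/d})$ such that $A=A_{c,m}$ has at most $n$ rows and columns. Let
$$P(t)=\prod_{j=0}^{k-1}\left(w(j+\tfrac12)-t\right).$$
If $t\in I_u$ for some $0\leq u\leq k$, then the factors with $j<u$ are negative and the others are positive. Thus, the sign of $P(t)$ is $(-1)^u$, which is the sign of $c_u$.

Take the points that index the columns of $A$. For each row $(a,b)$, take the range
$$\left\{(x,y)\in\R^{r}\times\R:P\left(y-b-\frac{\langle a,x\rangle}{m}\right)\geq 0\right\},$$
which has degree $k$. Let $S$ be the membership matrix. By Claim~\ref{claim:mass}, $A$ is a $0$-test for $S$. Hence, Lemma~\ref{lemma:test}(i) and Theorem~\ref{thm:grid} give
$$\disc(S)\leq\frac1{\rho(A)}=O(m^{-(d-1)/2})=O\left(n^{-\frac12+\frac1{2d}}\right).\qedhere$$
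\end{proof}

For $d=2$, this configuration consists of the grid $\{0,\dots,m-1\}\times\{-8,\dots,2m+8\}$ and the halfplanes $y\leq ax/m+b+2$ with $0\leq a,b<m$.

What goes wrong for halfspaces if $d\geq 4$? To get a $0$-test for the halfspaces $t\geq 0$, the sequence $c$ has to be non-negative for $u>0$ and non-positive for $u<0$. If it also has order $1$, then it is not supported only at $0$, so $\sum_uc_uu>0$. Thus, it cannot have order $2$, which is what Theorem~\ref{thm:grid} requires from dimension $4$ on. In Section~\ref{sect:cc}, we avoid this obstacle by allowing a small amount of mass with the wrong sign.

\section{Lower bounds}\label{sect:lower}

In this section, we prove the lower bound in Theorem~\ref{thm:main} and deduce Corollary~\ref{cor:signrank}. The \emph{shatter function} $\pi_{\mathcal F}(s)$ of a set system $\mathcal F$ is the largest number of distinct sets $F\cap Y$, $F\in\mathcal F$, over all sets $Y$ of at most $s$ elements. We prove the following bound, which has no logarithmic factor.

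\begin{theorem}\label{thm:gamma}
Let $d>1$ and $C>0$ be fixed. Let $\mathcal F$ be a set system on $n$ elements with $\pi_{\mathcal F}(s)\leq Cs^d$ for all $s\geq 1$, and let $M$ be its $0/1$ incidence matrix. Then
$$\gamma_2(M)=O\left(n^{\frac12-\frac1{2d}}\right).$$
\end{theorem}

The proof uses the chaining decomposition of Matou\v{s}ek \cite{MatHalf}, which Muthukrishnan and Nikolov \cite{MN} applied to private range counting. We carry it out with respect to the weights in the dual formula for $\gamma_2$. It rests on Haussler's packing lemma.

\begin{lemma}[Haussler \cite{Haussler}; see {\cite[Section 5.3]{MatBook}}]\label{lemma:packing}
Let $\mathcal F$ be as in Theorem~\ref{thm:gamma}, let $\nu$ be a probability measure on the ground set, and let $0<\eps\leq 1$. If $\mathcal G\subset\mathcal F$ satisfies $\nu(G\triangle G')>\eps$ for all distinct $G,G'\in\mathcal G$, then $|\mathcal G|=O(\eps^{-d})$. The implied constant depends only on $d$ and $C$.
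\end{lemma}

The lemma is usually stated for the uniform measure. The general case follows by approximating $\nu$ with a rational measure and repeating elements, which does not increase the shatter function.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The rows of $M$ are indexed by $\mathcal F$. Fix unit vectors $u$ and $v$, indexed by the rows and the columns. By the dual formula, it is enough to bound $\|D_uMD_v\|_{\tr}$. Let $\nu(x)=v_x^2$, and measure the distance between sets $F$ and $F'$ by $\nu(F\triangle F')$.

Let $\ell=\lceil(\log n)/d\rceil$. For $i=0,\dots,\ell$, let $\mathcal F_i\subset\mathcal F$ be a maximal family whose members have pairwise distances greater than $2^{-i}$. Then $|\mathcal F_0|=1$, and $|\mathcal F_i|=O(2^{id})$ by Lemma~\ref{lemma:packing}. By maximality, there is a map $p_i:\mathcal F\to\mathcal F_i$ that moves every set by a distance of at most $2^{-i}$.

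For $F\in\mathcal F$, put $F_\ell=p_\ell(F)$, and $F_{i-1}=p_{i-1}(F_i)$ for $i=\ell,\dots,1$. Let $M_i$ be the matrix whose row $F$ is the indicator vector of $F_i$. Then
$$M=M_0+\sum_{i=1}^\ell(M_i-M_{i-1})+(M-M_\ell),$$
and we bound the contribution of each term separately.

The matrix $M_0$ has rank at most $1$ and $\|D_uM_0D_v\|_F\leq1$, so it contributes at most $1$. Row $F$ of $M_i-M_{i-1}$ depends only on $F_i$, so this matrix has rank $O(2^{id})$. Moreover,
$$\|D_u(M_i-M_{i-1})D_v\|_F^2=\sum_{F\in\mathcal F}u_F^2\,\nu(F_i\triangle F_{i-1})\leq 2^{-(i-1)}.$$
Hence, it contributes $O(2^{i(d-1)/2})$. Finally, $M-M_\ell$ has rank at most $n$, and in the same way $\|D_u(M-M_\ell)D_v\|_F^2\leq 2^{-\ell}\leq n^{-1/d}$. Altogether,
$$\|D_uMD_v\|_{\tr}\leq 1+\sum_{i=1}^\ell O\left(2^{i(d-1)/2}\right)+n^{\frac12-\frac1{2d}}=O\left(n^{\frac12-\frac1{2d}}\right).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
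The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $S$ be the membership matrix of $n$ points and $n$ ranges of degree $k$. Take the ranges as the ground set, and assign to each point the set of ranges that contain it. Any $s$ polynomials of degree at most $k$ in $d$ variables have $O(s^d)$ sign patterns \cite[Section 6.2]{MatLectures}, so this set system has shatter function $O(s^d)$.

After possibly repeating rows of its incidence matrix, which does not change the $\gamma_2$-norm, we get a matrix $M$ such that the transpose of $S$ is $2M$ minus the all-ones matrix. By Theorem~\ref{thm:gamma},
\begin{equation}\label{equ:gammaS}
\gamma_2(S)\leq 2\gamma_2(M)+1=O\left(n^{\frac12-\frac1{2d}}\right).
\end{equation}
The result follows from $\disc(S)\geq 1/(8\gamma_2(S))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signrank}]
Let $S$ have sign-rank at most $d+1$. Then its rows are the sign patterns of linear functionals on $n$ vectors in $\R^{d+1}$, with no functional vanishing at any of the vectors. As $s$ linear hyperplanes divide $\R^{d+1}$ into $O(s^d)$ cells, Theorem~\ref{thm:gamma} gives $\disc(S)=\Omega(n^{-\frac12+\frac1{2d}})$. This proves the lower bounds for $\sigma_3(n)$ and $\sigma_4(n)$.

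Conversely, the membership matrix of points $z_j$ and ranges $\{P_i\geq 0\}$ of degree $k$ in $\R^d$ is the sign pattern of the matrix $(P_i(z_j)+\eps)_{i,j}$ for small $\eps>0$. This matrix has rank at most $\binom{d+k}{k}$. For $k=\lfloor d/2\rfloor$, this number is $3$ if $d=2$, it is $4$ if $d=3$, and it is at most $2^{3d/2}$ in general. The upper bounds now follow from Theorem~\ref{thm:main}. For $s\geq 8$, we take $d=\lfloor\frac23\log s\rfloor$, which is at least $2$ and at least $\frac13\log s$.
\end{proof}

\section{Communication complexity}\label{sect:cc}

In this section, we prove Theorem~\ref{thm:cc}. Alice holds a closed halfspace, Bob holds a point, and they have to decide whether the point lies in the halfspace.

\subsection{Hard configurations via interpolation}

\begin{theorem}\label{thm:cc_lower}
Let $d\geq 2$ and $\alpha\geq 3$ be fixed. There are at most $n$ points and at most $n$ halfspaces in $\R^d$ whose membership matrix $S$ satisfies
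$$\gamma_2^\alpha(S)=\Omega\left(n^{\frac12-\frac1{2d}}\right)\quad\text{and}\quad R(S)\geq\left(1-\frac1d\right)\log n-O(1).$$
\end{theorem}

\begin{proof}
We may assume that $n$ is large. We start from the first difference $c_1=1$, $c_{-1}=-1$, and raise its order by adding small terms far from the origin.

Let $k=\lfloor d/2\rfloor$, and let $\Lambda_1,\dots,\Lambda_k$ be the Lagrange interpolation polynomials for the nodes $1,\dots,k$. Let $q\geq 2$ be an integer, to be chosen below. Every polynomial $p$ of degree less than $k$ satisfies $p(z)=\sum_{j=1}^kp(jq)\Lambda_j(z/q)$. Thus, the sequence with
$$c_1=1,\qquad c_{-1}=-1,\qquad c_{jq}=\Lambda_j(-1/q)-\Lambda_j(1/q)\quad\text{for }j=1,\dots,k,$$
and $c_u=0$ otherwise, has order $k$. The terms $c_{jq}$ tend to $0$ as $q\to\infty$. We fix $q=q(d,\alpha)$ such that
$$\sum_{j=1}^k|c_{jq}|\leq\eta:=\frac1{2\alpha+2}.$$

Choose $m=\Theta(n^{1/d})$ such that $A=A_{c,m}$ has at most $n$ rows and columns. Take the points that index its columns, and for each row $(a,b)$ take the halfspace $y\geq\langle a,x\rangle/m+b$. In the notation of (\ref{equ:t}), an entry of the membership matrix $S$ is $1$ if and only if $t\geq 0$.

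We have $I_1\subset(0,\infty)$ and $I_{-1}\subset(-\infty,0)$, so the entries of $A$ with $t\in I_1\cup I_{-1}$ have the correct sign. By Claim~\ref{claim:mass}, they contribute $2m^{2r+1}$ to $\|A\|_1$, while the other entries contribute at most $\eta m^{2r+1}$. Hence, $A$ is an $\eta$-test for $S$, and $\eta\leq 1/8$. Theorem~\ref{thm:grid} gives $\rho(A)=\Omega(n^{\frac12-\frac1{2d}})$, so both bounds follow from Lemma~\ref{lemma:test}.
\end{proof}

For every fixed $\alpha\geq 1$, the largest value of $\gamma_2^\alpha(S)$ over $n$ points and $n$ halfspaces is therefore $\Theta(n^{\frac12-\frac1{2d}})$. Indeed, $\gamma_2^\alpha(S)$ is non-increasing in $\alpha$, and it is at most $\gamma_2(S)$, which is bounded in (\ref{equ:gammaS}).

\subsection{A protocol via simplicial partitions}

\begin{theorem}\label{thm:protocol}
Let $d\geq 2$, and let $X\subset\R^d$ be a set of $n$ points. There is a public-coin protocol that decides whether Bob's point of $X$ lies in Alice's halfspace, with error at most $1/8$. It uses $O(\log\log n)$ messages of total length at most
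$$\left(1-\frac1d\right)\log n+O(\log\log n).$$
\end{theorem}

Say that a halfspace \emph{splits} a finite set if it contains some, but not all, of its points. We use the partition theorem of Matou\v{s}ek in the following form.

\begin{theorem}[Matou\v{s}ek \cite{MatPartition}]\label{thm:partition}
For every $d\geq 2$ there is $\kappa\geq 1$ with the following property. Let $Y\subset\R^d$ be finite, and let $s$ be an integer with $2\leq s<|Y|$. Then $Y$ has a partition into classes of size at least $s$ and less than $2s$, such that every halfspace splits at most $\kappa(|Y|/s)^{1-1/d}$ classes.
\end{theorem}

In the original statement, each class lies in a relatively open simplex, and the bound is on the number of simplices that a hyperplane meets but does not contain. A class can be split only if the boundary of the halfspace does this to its simplex.

The players descend a tree of such partitions. If Bob's class is split, then Alice has few possibilities for it, and she identifies it from a short hash. As in the sampling protocol of Braverman and Rao \cite{BR}, the hash is extended until no ambiguity remains. If his class is not split, then he identifies it in full, and the protocol ends. The degrees in the tree are chosen so that this last step costs no more than the remaining levels would.

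\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Let $\beta=1-1/d$ and $n_0=n$. As long as $n_i>32$, define
$$s_i=\lceil n_i^{1/d}\rceil,\qquad r_i=\frac{n_i}{s_i},\qquad n_{i+1}=2s_i.$$
Then $n_{i+1}/16\leq\sqrt{n_i/16}$, so the sequence stops at an index $\ell=O(\log\log n)$. Note that $1\leq r_i\leq n_i^\beta$ and $r_i=2n_i/n_{i+1}$.

We build a tree of depth $\ell$ with root $X$, whose nodes at level $i$ are subsets of $X$ of size at most $n_i$. Let $Y$ be a node at level $i<\ell$. If $|Y|\leq s_i$, then its only child is a copy of $Y$. Otherwise, its children are the classes given by Theorem~\ref{thm:partition} with $s=s_i$. In both cases, $Y$ has at most $r_i$ children, and every halfspace splits at most $\kappa r_i^\beta$ of them.

Using the public coins, assign an independent uniformly random binary string, called its \emph{label}, to every node. Let
$$h_i=\lceil\log(\kappa r_i^\beta)\rceil+5\quad\text{and}\quad g_i=\max\{h_i,\lceil\log r_i\rceil+5\}.$$
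The labels are taken long enough for the protocol below. Let $Y_i$ be the node at level $i$ that contains Bob's point. Alice keeps a guess $Z_i$ for $Y_i$, starting with $Z_0=X$. For $i=0,\dots,\ell-1$, round $i$ goes as follows.

\begin{enumerate}
\item Bob sends the first $h_i$ bits of the label of $Y_{i+1}$. A \emph{candidate} is a child of $Z_i$ that is split by Alice's halfspace, and whose label agrees with all the bits sent by Bob in this round.
\item While there are at least two candidates, Alice requests the next bit of the label, and Bob sends it. If this would bring the number of requests over all rounds above $\ell$, then Alice ends the protocol with an arbitrary answer.
\item If there is exactly one candidate, then Alice takes it as $Z_{i+1}$ and tells Bob to start the next round.
\item If there is no candidate, then Alice says so. Bob sends further bits of the label until he has sent at least $g_i$ bits in this round. Alice picks a child of $Z_i$ whose label agrees with these bits. She answers $1$ if her halfspace contains this child, and $-1$ if it does not or if there is no such child. The protocol ends.
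\end{enumerate}

If all $\ell$ rounds are completed, then Bob sends the position of his point in $Y_\ell$, using $5$ bits. Alice answers according to the point in the same position of $Z_\ell$, or arbitrarily if there is none. The number of messages is $O(\ell+1)$.

\begin{claim}
The protocol always uses at most $\beta\log n+O(\ell+1)$ bits.
\end{claim}

\begin{proof}
The requests and the replies to them cost $O(\ell)$ bits in total. Apart from these, a completed round $i$ costs $h_i+O(1)=\beta\log(n_i/n_{i+1})+O(1)$ bits. Hence, if the first $j$ rounds are completed, they cost $\beta\log(n/n_j)+O(j)$ bits. This proves the claim if all rounds are completed. If the protocol ends in round $j$, then this round costs at most
$$g_j+O(1)\leq\log r_j+O(1)\leq\beta\log n_j+O(1)$$
further bits.
\end{proof}

\begin{claim}
The answer is wrong with probability at most $1/8$.
\end{claim}

\begin{proof}
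Fix the inputs. Let $j$ be the smallest index for which $Y_{j+1}$ is not split, and let $j=\ell$ if there is no such index. Note that $j$ does not depend on the labels.

Let $i<j$, and suppose that $Z_i=Y_i$. Then $Y_{i+1}$ remains a candidate throughout round $i$, so $Z_{i+1}=Y_{i+1}$ unless the limit on requests is reached. Let $T_i$ be the number of requests needed to eliminate the other split children of $Y_i$. For $l\geq 1$, we have $T_i\geq l$ only if the label of one of these children agrees with that of $Y_{i+1}$ in the first $h_i+l-1$ bits. The probability of this is at most $\kappa r_i^\beta2^{-h_i-l+1}\leq 2^{-4-l}$. Thus, $\mathbb{E}[T_i]\leq 1/16$. By Markov's inequality, $\sum_{i<j}T_i\leq\ell$ with probability at least $15/16$, and in this case the players reach $Z_j=Y_j$.

If $j=\ell$, then the answer is correct. Suppose that $j<\ell$. With probability at least $1-2/32$, the label of $Y_{j+1}$ differs from the label of every split child of $Y_j$ in the first $h_j$ bits, and from the label of every other child in the first $g_j$ bits. In this case, there is no candidate in round $j$, and Alice picks $Y_{j+1}$. As this set is not split, her answer is correct. The total probability of error is at most $1/16+1/16$.
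\end{proof}

The two claims prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
The bounds on $R_d(n)$ are given by Theorems~\ref{thm:cc_lower} and~\ref{thm:protocol}. The lower bound on $Q^*_d(n)$ follows from Theorem~\ref{thm:cc_lower} with $\alpha=3$, together with $Q^*(S)\geq\log\gamma_2^3(S)-O(1)$.

For the upper bound on $Q^*_d(n)$, we simulate the protocol of Theorem~\ref{thm:protocol}. Prior entanglement provides public coins, and by superdense coding \cite{BW}, a message of $l$ bits can be sent with $\lceil l/2\rceil$ qubits. As there are $O(\log\log n)$ messages, the total cost is at most $(\frac12-\frac1{2d})\log n+O(\log\log n)$.
\end{proof}

\end{document}
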